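\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introthm}{Theorem}
\newtheorem{introcor}[introthm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\tA}{\widetilde{\mathcal A}}
\newcommand{\tN}{\widetilde{\mathcal N}}
\newcommand{\cB}{\mathcal B}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\lk}{lk}

\title[Graded HOMFLYPT skein algebras and necklaces]{Graded quotients of HOMFLYPT skein algebras and quantized necklace algebras: a short proof}
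\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Karuo and Tsuji proved that the associated graded of the two-parameter HOMFLYPT skein algebra of a surface with boundary is isomorphic to the quantized necklace algebra. Their proof of injectivity uses skein modules of tangles, a Lie action on them, and a Dehn twist formula obtained from the Kontsevich integral. We give a short proof of the whole theorem, quoting only the existence of the HOMFLYPT polynomial. We place the thickened surface in $\bR^3$ and link it with necklaces lying outside it. The leading term of the resulting polynomial is a sum over matchings of beads, and the highest power of the framing parameter in this sum detects the necklace. The same argument gives a basis of both algebras.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Background}

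\paragraph{\textbf{The classical setting}}
The free homotopy classes of loops on an oriented surface $\Sigma$ span the Goldman--Turaev Lie bialgebra \cite{Gol86,Tur91}, which is filtered by the powers of the augmentation ideal of $\bQ\pi_1(\Sigma)$. If $\Sigma$ has boundary, the associated graded is a necklace Lie bialgebra, spanned by cyclic words in $H_1(\Sigma;\bQ)$. See \cite{KK14,MT13} and the introduction of \cite{KT26}.

\medskip
\paragraph{\textbf{The quantum setting}}
Both sides have been quantized. Turaev \cite{Tur91} replaced loops by links and used a skein relation with two parameters: $h$ for crossings of different components and $\hbar$ for self-crossings. Schedler \cite{Sch05} gave heights to the beads of a necklace, and a two-parameter version of his algebra appears in \cite{CHLZ26}. Karuo and Tsuji \cite{KT26} connected the two constructions. They filtered the HOMFLYPT skein algebra $\tA(\Sigma)$, defined an explicit map $\Gr\Phi$ from the quantized necklace algebra $\tN(\Sigma)$ to $\Gr\tA(\Sigma)$, and proved that it is an isomorphism.

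The difficult part is injectivity. The proof in \cite{KT26} constructs a Lie action of $\tA(\Sigma)$ on skein modules of tangles and shows by the diamond lemma that these modules are free over $\tA(\Sigma)$. It then finds the kernel of the action from the Dehn twist formula of \cite{Tsu18}, which is reproved there using the Kontsevich integral. This rules out $h$- and $\hbar$-torsion, and the classical isomorphism is finally lifted by induction on the degree.

\subsection{Main results}
We reprove the main theorem of \cite{KT26}, in the same generality and without any of these steps.

\begin{introthm}[Theorem~\ref{thm:isom}; {\cite[Theorem~1]{KT26}}]\label{intro:isom}
For every compact connected oriented surface $\Sigma$ with $\partial\Sigma\neq\emptyset$, the map
$\Gr\Phi\colon\tN(\Sigma)\to\Gr\tA(\Sigma)$
is well defined and is an isomorphism of $\bQ[\rho,h,\hbar]$-algebras.
\end{introthm}

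The freeness and torsion statements of \cite[Theorem~4]{KT26}, which are needed in the original proof, now come out as consequences.

\begin{introcor}[Corollary~\ref{cor:basis}]
Both algebras are free over $\bQ[\rho,h,\hbar]$. A basis is indexed by the finite multisets of non-empty cyclic words in a basis of $H_1(\Sigma;\bZ)$.
\end{introcor}

\paragraph{\textbf{The idea of the proof}}
Embed $\Sigma\times[0,1]$ in $\bR^3$. Every link in the complement gives a linear functional on $\tA(\Sigma)$, namely the HOMFLYPT polynomial of the union. To a collection $B$ of necklaces with $m$ beads we attach a combination $B^*$ of such links, in which each bead encircles one band of $\Sigma$. The functional of $B^*$ vanishes on collections with fewer than $m$ beads. On a collection $A$ with $m$ beads, it is a sum over matchings between the beads of $A$ and $B$. A matching that produces $c$ circles carries the factor $(2\rho)^c$. We always have $c\le m$, with equality exactly when the matching is an isomorphism. So the coefficient of $\rho^m$ is diagonal in $A$ and $B$, and injectivity follows.

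\medskip
\paragraph{\textbf{Relation to earlier work}}
The definitions are those of \cite{KT26}. Our arguments for well-definedness and surjectivity are also essentially those of \cite[Section~3.1]{KT26}, rearranged around two lemmas and given in full. The new part is the proof of injectivity in Section~\ref{sec:inj}.

It draws on three older ideas. Filtering links by detours is due to Goussarov \cite{Gou98} (see also \cite{BN02}), and Lemma~\ref{lem:wick}(1) is a skein analogue of his theorem that $2n$ detours correspond to $n$ crossing changes. Proving linear independence in a skein module by evaluating in $S^3$ is a familiar device. The closest instance we know is Tsuji's use of a bilinear form to find a basis of the Kauffman bracket skein algebra modulo the square of its augmentation ideal \cite{Tsu16}. Finally, our sum over matchings has the form of the Wick expansion for traces of Gaussian matrices of size $2\rho$, and taking the top power of $\rho$ is the large $N$ limit of 't~Hooft \cite{tH74}.

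Bases of the unfiltered HOMFLYPT skein module of $\Sigma\times[0,1]$ were found by Przytycki \cite{Prz92} and Lieberum \cite{Lie02}, and Schedler \cite{Sch05} proved a PBW theorem for his algebra. We use none of these results. The only theorem we quote is Theorem~\ref{thm:homfly}.

\subsection{Organization of the paper}
Section~\ref{sec:def} recalls the two algebras. Section~\ref{sec:map} constructs $\Gr\Phi$ and shows that it is surjective. Section~\ref{sec:inj} shows that it is injective.

\section{HOMFLYPT skein algebras and quantized necklace algebras}\label{sec:def}

\paragraph{\textbf{Notation}}
Throughout, $\Sigma$ is a compact connected oriented surface with non-empty boundary, and $M$ is a connected oriented $3$-manifold. Links are framed and oriented, and may be empty. Put
\[
R=\bQ\llbracket\rho\hbar,h\hbar\rrbracket[\rho,h,\hbar]\subset\bQ[\rho]\llbracket h,\hbar\rrbracket,\qquad \fm=hR+\hbar R,\qquad R_0=\bQ[\rho,h,\hbar].
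\]
Then $R=\bQ[\rho]\oplus\fm$. We filter $R$ by $F^nR=\fm^{\lceil n/2\rceil}$, so that $\Gr R=R_0$ with $\deg\rho=0$ and $\deg h=\deg\hbar=2$.

\subsection{HOMFLYPT skein modules and algebras}
Let $L_+,L_-,L_0$ denote links that agree outside a ball, inside which they are a positive crossing, a negative crossing and the oriented smoothing.

\begin{definition}
The \textbf{HOMFLYPT skein module} $\tA(M)$ is the $R$-module generated by the isotopy classes of links in $M$, with the following relations.
\begin{enumerate}
\item[(A)] $L_+-L_-=hL_0$ if the two strands lie on different components of $L_\pm$.
\item[(B)] $L_+-L_-=\hbar L_0$ if they lie on the same component.
\item[(C)] A split unknot with framing zero equals the scalar $2\sinh(\rho\hbar)/\hbar$.
\item[(D)] A positive twist of the framing multiplies a link by $\exp(\rho\hbar)$.
\end{enumerate}
The \textbf{HOMFLYPT skein algebra} is $\tA(\Sigma)=\tA(\Sigma\times[0,1])$, where the product $L_1L_2$ places $L_1$ above $L_2$.
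\end{definition}

Note that $2\sinh(\rho\hbar)/\hbar\in2\rho+\fm$ and $\exp(\rho\hbar)\in1+\fm$.

\begin{theorem}[\cite{FYH+85,PT87}]\label{thm:homfly}
There is an isotopy invariant $P(L)\in\bZ[v^{\pm1},z^{\pm1}]$ of unframed oriented links in $\bR^3$ such that $P(\emptyset)=1$, a split unknot multiplies $P$ by $(v-v^{-1})/z$, and $vP(L_+)-v^{-1}P(L_-)=zP(L_0)$.
\end{theorem}

It follows that $\tA(\bR^3)$ is free of rank one on the empty link. Indeed, the empty link spans, by the usual reduction to descending diagrams. To see that it spans freely, put $v=\exp(\rho\hbar)$ and $z=\sqrt{h\hbar}$ in a field containing $R$. If $L$ has $\#L$ components and writhe $w(L)$, then $L\mapsto(h/z)^{\#L}v^{w(L)}P(L)$ respects (A)--(D) and sends $\emptyset$ to $1$. From now on we identify $\tA(\bR^3)$ with $R$.

\subsection{Boxes and the finite-type filtration}
A \textbf{link with $n$ boxes} $L$ consists of the following data:
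\begin{enumerate}
\item a link $S$, whose components are called \textbf{wires};
\item $n$ disjoint short arcs $s_p\subset S$, called \textbf{boxes};
\item for each box $p$, a framed arc $a_p$ with the same ends as $s_p$, which can be substituted for $s_p$ in $S$.
\end{enumerate}
The arcs $a_p$ are disjoint from each other and, apart from their ends, from $S$. The loop $d_p=a_ps_p^{-1}$ is the \textbf{detour} of $p$. For a set $I$ of boxes, let $S_I$ be the link obtained by taking the detours in $I$, that is, by substituting $a_p$ for $s_p$ for all $p\in I$. We regard $L$ as the element
\begin{equation}\label{eq:box}
L=\sum_I(-1)^{n-|I|}S_I\in\tA(M).
\end{equation}

\begin{remark}\label{rmk:box}
In \cite{KT26} each $s_p$ is drawn contracted to a point. The wires and detours are the $s$- and $d$-components there, and \eqref{eq:box} is the expansion into detour and straight terms. The shortness of $s_p$ is no restriction, because any arc can be shrunk by an isotopy. We may also let $a_p$ meet or overlap $s_p$: they never occur in the same term of \eqref{eq:box}, so pushing them apart does not change the sum.
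\end{remark}

\begin{definition}
Let $F^n\tA(M)$ be the $R$-span of the elements $h^i\hbar^jL$, where $L$ is a link with $k$ boxes and $k+2i+2j\ge n$. This is the \textbf{finite-type filtration}. We put $\Gr^n\tA(M)=F^n\tA(M)/F^{n+1}\tA(M)$ and $\Gr\tA(M)=\bigoplus_n\Gr^n\tA(M)$.
\end{definition}

The \textbf{class} of a link with $n$ boxes is its image in $\Gr^n\tA(M)$. Since $R=\bQ[\rho]\oplus\fm$, these classes span $\Gr\tA(M)$ over $R_0$. Numbers of boxes add under stacking, so $\Gr\tA(\Sigma)$ is an $R_0$-algebra.

\subsection{The quantized necklace algebra}
A \textbf{pattern} is a finite disjoint union of abstract oriented circles, again called wires, with finitely many marked points. A link with boxes has a pattern, whose marked points are its boxes.

The \textbf{contraction} of a pattern at two marked points $p\ne q$ is defined as follows. Cut the wires at $p$ and $q$. Join the incoming end at $p$ to the outgoing end at $q$, and the incoming end at $q$ to the outgoing end at $p$. Then forget $p$ and $q$. We put
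\[
\eta_{pq}=\begin{cases}h&\text{if $p$ and $q$ lie on different wires,}\\ \hbar&\text{if $p$ and $q$ lie on the same wire.}\end{cases}
\]

A \textbf{necklace ensemble} $N$ is a pattern whose marked points, now called \textbf{beads}, are labelled by elements of $H_1(\Sigma;\bQ)$ and totally ordered by \textbf{height}. We write $|N|$ for the number of beads, and $N/pq$ for the contraction with the remaining labels and order. Let $\mu$ be the intersection form of $\Sigma$. Its sign is such that, if a loop of class $x$ always passes over a loop of class $y$, the signs of their crossings add up to $\mu(x,y)$.

\begin{definition}
The \textbf{quantized necklace algebra} $\tN(\Sigma)$ is the $R_0$-module generated by the necklace ensembles, with the following relations.
\begin{enumerate}
\item[(H)] An ensemble is $\bQ$-linear in the label of each bead.
\item[(A$'$,\,B$'$)] Suppose that a bead $p$ labelled $x$ is immediately above a bead $q$ labelled $y$ in $N$, and that $N'$ is obtained by exchanging their heights. Then $N-N'=\mu(x,y)\,\eta_{pq}\,N/pq$.
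\item[(C$'$)] A wire without beads equals the scalar $2\rho$.
\end{enumerate}
The product $N_1N_2$ is the disjoint union, with all beads of $N_1$ above those of $N_2$.
\end{definition}

\section{From necklaces to the associated graded of the skein algebra}\label{sec:map}

\subsection{The homomorphism $\Gr\Phi$}
Call a link with boxes in $\Sigma\times[0,1]$ \textbf{layered} if its detours lie in pairwise disjoint slabs $\Sigma\times[t,t']$. Nothing is required of the wires. A layered link \textbf{realizes} an ensemble: take its pattern, label each box by the homology class of its detour, and order the boxes by their slabs. Every ensemble $N$ with integral labels can be realized, and we define
\[
\Gr\Phi(N)=\text{the class of a layered link realizing $N$}.
\]
We extend this multilinearly to rational labels, and then $R_0$-linearly. This is the map of \cite[Section~3.1]{KT26}. The diagrams used there, in which higher detours pass over lower ones, are diagrams of layered links.

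\begin{theorem}\label{thm:welldefined}
This construction gives a well-defined homomorphism of $R_0$-algebras $\Gr\Phi\colon\tN(\Sigma)\to\Gr\tA(\Sigma)$.
\end{theorem}

The proof rests on two lemmas, which hold in any $M$.

\begin{lemma}\label{lem:moves}
Let $L$ be a link with $n$ boxes in $M$.
\begin{enumerate}
\item The class of $L$ is determined by its pattern, boxes and detours. In other words, the wires may be rerouted and reframed at will outside the boxes. In particular, a wire without boxes may be replaced by the factor $2\rho$.
\item If a detour is passed through itself or through a wire, or its framing is twisted, then $L$ changes by an element of $\fm$ times a link with $n-1$ boxes. In particular, the class of $L$ does not change.
\item If $L_+$ and $L_-$ are obtained from $L$ by making one crossing of $d_p$ with $d_q$ $(p\neq q)$ positive and negative, respectively, then
\[
L_+-L_-=\eta_{pq}\,L/pq.
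\]
Here $L/pq$ is a link with $n-2$ boxes. Its detours are the remaining detours of $L$, and its pattern is the contraction at $p$ and $q$.
\end{enumerate}
\end{lemma}

By (1), the class of $L/pq$ depends neither on the crossing used nor on the shapes of $d_p$ and $d_q$.

\begin{proof}
(1) Replace an arc of a wire, outside the boxes, by any other framed arc with the same ends. By \eqref{eq:box} and Remark~\ref{rmk:box}, the difference of the two elements is a link with $n+1$ boxes. By general position, any two choices of wires are related by finitely many such replacements; a wire without boxes is moved in two steps. For the last assertion, make the wire a small unknot and use (C).

(2), (3) Expand the difference by \eqref{eq:box}. The terms in which some detour involved in the move is not taken are unaffected by the move, so they cancel. In the other terms, the detours involved have become parts of wires, and we apply (A), (B) or (D). Taking a detour never changes which strands belong to the same component. Hence the same coefficient, $\pm h$, $\pm\hbar$ or $\exp(\pm\rho\hbar)-1$, appears in every term, and the terms reassemble into a link with the remaining boxes. In (3) the coefficient is $\eta_{pq}$. After the smoothing, the wire entering $a_p$ leaves along $a_q$ and vice versa, which is the contraction.
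\end{proof}

\begin{lemma}\label{lem:homology}
Fix a pattern with $n$ marked points and one of these points $p$. Fix the boxes and detours at the other points, and let $D$ be the union of these detours. Then the class of $L$ depends only on $[d_p]\in H_1(M\setminus D;\bZ)$, and it is an additive function of $[d_p]$.
\end{lemma}

\begin{proof}
Since $M\setminus D$ is connected, an isotopy supported away from $D$ brings the box $p$ to a fixed framed arc $s$. This does not change $[d_p]$. Two choices of $a_p$ that are homotopic in $M\setminus D$ relative to their ends are related by isotopies and the moves of Lemma~\ref{lem:moves}(2). So, by Lemma~\ref{lem:moves}, the class of $L$ is a function $\phi(\gamma)$ of $\gamma=a_ps^{-1}\in\pi_1(M\setminus D)$.

Given $\gamma'$ and $\gamma''$, divide $s$ into two consecutive boxes $s'$ and $s''$, with arcs $a'$ and $a''$ whose detours represent $\gamma'$ and $\gamma''$. Writing concatenation as a product, we have
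\[
(a'-s')(a''-s'')=(a'a''-s)-(a's''-s)-(s'a''-s).
\]
The left side gives a link with $n+1$ boxes, so $0=\phi(\gamma'\gamma'')-\phi(\gamma')-\phi(\gamma'')$. Thus $\phi$ is a homomorphism to an abelian group, and it factors through $H_1(M\setminus D;\bZ)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:welldefined}]
After a vertical isotopy, two realizations of $N$ use the same slabs, and we can pass from one to the other by changing one detour at a time. Loops in a slab with the same class in $H_1(\Sigma;\bZ)$ are homologous in that slab, hence in the complement of the other detours. By Lemma~\ref{lem:homology}, $\Gr\Phi(N)$ is therefore independent of the realization and additive in each label. As the target is a $\bQ$-vector space, there is a unique extension to rational labels satisfying (H). It suffices to check the other relations for integral labels.

Relation (C$'$) follows from Lemma~\ref{lem:moves}(1). For (A$'$,\,B$'$), push $d_p$ down through $d_q$ at each crossing of their projections to $\Sigma$. This turns a realization of $N$ into a realization of $N'$. By Lemma~\ref{lem:moves}(3), a crossing of sign $\varepsilon$ contributes $\varepsilon\,\eta_{pq}\Gr\Phi(N/pq)$ to the difference, and these signs add up to $\mu(x,y)$.

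Finally, stacking a realization of $N_1$ above one of $N_2$ gives a realization of $N_1N_2$, and the empty link realizes the empty ensemble.
\end{proof}

\subsection{Bijectivity}

\begin{lemma}\label{lem:surj}
Every element of $\Gr\tA(\Sigma)$ lies in the image of $\Gr\Phi$.
\end{lemma}

\begin{proof}
We show by induction on $n$ that the class of a link with $n$ boxes lies in the image. Such a link can be made layered by isotopies and crossing changes between distinct detours. By Lemma~\ref{lem:moves}(3), each crossing change adds $\pm h$ or $\pm\hbar$ times a link with $n-2$ boxes, to which the induction hypothesis applies.
\end{proof}

\begin{theorem}\label{thm:inj}
The kernel of $\Gr\Phi$ is zero.
\end{theorem}

We prove this in Section~\ref{sec:inj}. Together with Theorem~\ref{thm:welldefined} and Lemma~\ref{lem:surj}, it gives the main theorem.

\begin{theorem}\label{thm:isom}
The homomorphism $\Gr\Phi\colon\tN(\Sigma)\to\Gr\tA(\Sigma)$ is an isomorphism of $\bQ[\rho,h,\hbar]$-algebras.
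\end{theorem}

\section{Proof of Theorem~\ref{thm:inj}}\label{sec:inj}

\subsection{Links with boxes in $\bR^3$}
In $\bR^3$, classes can be computed from linking numbers. Recall that $\tA(\bR^3)=R$.

\begin{lemma}\label{lem:wick}
Let $L$ be a link with $n$ boxes in $\bR^3$.
\begin{enumerate}
\item We have $L\in F^nR$. Hence $F^n\tA(\bR^3)=F^nR$ and $\Gr\tA(\bR^3)=R_0$.
\item For every box $p$, the following equality of classes holds:
\[
L=\sum_{q\neq p}\lk(d_p,d_q)\,\eta_{pq}\,L/pq.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $n\geq1$. Deform $a_p$ to $s_p$ by a generic homotopy, and adjust its framing. When $a_p=s_p$, the sum \eqref{eq:box} is zero. So $L$ is the sum of the changes described in Lemma~\ref{lem:moves}(2) and (3).

Each change is an element of $\fm$ times a link with $n-1$ or $n-2$ boxes. Since $\fm F^{n-2}R=F^nR$ for $n\ge2$ and $\fm=F^1R$, induction on $n$ proves (1). The changes of Lemma~\ref{lem:moves}(2) lie in $F^{n+1}$. The others are $\pm\eta_{pq}L/pq$, one for each passage of $d_p$ through some $d_q$, and for fixed $q$ their signs add up to $\lk(d_p,d_q)$. This proves (2).
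\end{proof}

\subsection{A pairing of necklace ensembles}
Present $\Sigma$ as a disk with $r$ bands. Let $e_1,\dots,e_r$ be the basis of $H_1(\Sigma;\bZ)$ in which $e_i$ runs once along the $i$th band. A \textbf{monomial} is an ensemble whose labels belong to this basis and in which every wire carries a bead. If we forget the heights, a monomial becomes a finite multiset of non-empty cyclic words in the $e_i$, called its \textbf{type}. Let $\cB$ be a set containing exactly one monomial of each type.

\begin{lemma}\label{lem:span}
The set $\cB$ spans $\tN(\Sigma)$ over $R_0$.
\end{lemma}

\begin{proof}
By (H) and (C$'$), every ensemble is a combination of monomials with the same number of beads. By (A$'$,\,B$'$), two monomials of the same type differ by a combination of ensembles with fewer beads. Now use induction on the number of beads.
\end{proof}

Embed $\Sigma\times[0,1]$ in $\bR^3$, preserving orientation, as a ball with $r$ thin handles. Its complement is connected. Let $c_i$ be a small circle in the complement around the $i$th handle, oriented so that $\lk(e_j,c_i)=\delta_{ij}$.

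For $B\in\cB$, choose a link with boxes $B^*$ in the complement as follows. Its pattern is that of $B$ with \emph{all wires reversed}. The detour at a bead labelled $e_i$ is a copy of $c_i$, and all these copies bound disjoint meridian disks. The wires are drawn arbitrarily in the complement.

Adding a fixed link in the complement preserves (A)--(D). So $L\mapsto L\cup B^*$ is an $R$-linear map $\tA(\Sigma)\to\tA(\bR^3)=R$. It adds $|B|$ boxes, so by Lemma~\ref{lem:wick}(1) it sends $F^n\tA(\Sigma)$ into $F^{n+|B|}R$. It therefore induces an $R_0$-linear map
\[
\lambda_B\colon\Gr\tA(\Sigma)\to R_0 .
\]
For $A,B\in\cB$, put $\langle A,B\rangle=\lambda_B(\Gr\Phi(A))$.

\begin{prop}\label{prop:pairing}
Let $A,B\in\cB$ and $m=|B|$.
\begin{enumerate}
\item If $|A|<m$, then $\langle A,B\rangle=0$.
\item If $|A|=m$, then $\langle A,B\rangle$ has degree at most $m$ in $\rho$. Its coefficient of $\rho^m$ is non-zero if and only if $A=B$.
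\end{enumerate}
\end{prop}

\begin{proof}
Let $L$ realize $A$, so that $\langle A,B\rangle$ is the class of $L\cup B^*$. A detour of $B^*$ has linking number $1$ with the detours of $L$ that carry the same label, and linking number $0$ with all other detours of $L\cup B^*$. Apply Lemma~\ref{lem:wick}(2) at the $m$ boxes of $B^*$, one after another in a fixed order. No step moves the remaining detours, so their linking numbers stay the same. We obtain one term for each label-preserving injection $f$ from the beads of $B$ to the beads of $A$. If $|A|<m$, there is no such injection, which proves (1).

Let $|A|=m$. Then each $f$ is a bijection, and no box is left after contracting all the pairs $q,f(q)$. If $c(f)$ wires remain, Lemma~\ref{lem:moves}(1) gives
\begin{equation}\label{eq:pairing}
\langle A,B\rangle=\sum_f\eta(f)\,(2\rho)^{c(f)},
\end{equation}
where $\eta(f)$ is a product of $m$ factors, each equal to $h$ or $\hbar$.

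The marked points cut the wires of $A$ into $m$ arcs, and likewise those of $B^*$. After the contractions, every wire runs alternately along arcs of $A$ and arcs of $B^*$. Hence $c(f)\le m$, with equality if and only if every wire consists of one arc of each kind.

Write $q^+$ for the bead that follows $q$ on its wire, in $A$ or in $B$. Because $B^*$ is reversed, its arcs run from $q^+$ to $q$. After such an arc comes the arc of $A$ from $f(q)$ to $f(q)^+$. These two arcs close up exactly when $f(q)^+=f(q^+)$. Thus $c(f)=m$ if and only if $f$ preserves successors as well as labels, that is, if and only if $f$ is an isomorphism of types. Such an $f$ exists if and only if $A=B$. The terms of \eqref{eq:pairing} have positive coefficients and cannot cancel, so (2) follows.
\end{proof}

For example, if $\Sigma$ is an annulus, the types with two beads are $(e_1e_1)$ and $(e_1)(e_1)$. By \eqref{eq:pairing}, the matrix of their pairings is
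\[
\begin{pmatrix}8h\hbar\rho^2&4h^2\rho\\4h^2\rho&8h^2\rho^2\end{pmatrix}.
\]

\begin{proof}[Proof of Theorem~\ref{thm:inj}]
By Lemma~\ref{lem:span}, it suffices to show that the elements $\Gr\Phi(A)$, $A\in\cB$, are linearly independent over $R_0$. Suppose that $\sum_Au_A\Gr\Phi(A)=0$ is a non-trivial relation. Let $m$ be the largest value of $|A|$ with $u_A\ne0$. Among the monomials with $m$ beads and non-zero coefficient, choose $B$ such that the degree $k$ of $u_B$ in $\rho$ is as large as possible.

Applying $\lambda_B$ and using Proposition~\ref{prop:pairing}(1), we get
\[
\sum_{|A|=m}u_A\langle A,B\rangle=0.
\]
By Proposition~\ref{prop:pairing}(2), only $A=B$ contributes to the coefficient of $\rho^{k+m}$. Its contribution is a product of two non-zero elements of $\bQ[h,\hbar]$. This is a contradiction.
\end{proof}

We have shown that $\cB$ spans $\tN(\Sigma)$ and that its image is independent, so we also obtain the following.

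\begin{cor}\label{cor:basis}
The sets $\cB$ and $\Gr\Phi(\cB)$ are $\bQ[\rho,h,\hbar]$-bases of $\tN(\Sigma)$ and $\Gr\tA(\Sigma)$, respectively. In particular, multiplication by $h$ and multiplication by $\hbar$ are injective on $\Gr\tA(\Sigma)$, and each remains injective modulo the other parameter.
\end{cor}

\begin{remark}
The boundary of $\Sigma$ is used only in the construction of $B^*$. For a closed surface, the complement of $\Sigma\times[0,1]$ in $\bR^3$ is disconnected, and a wire cannot join detours lying on opposite sides.
\end{remark}

\begin{thebibliography}{CHLZ26}

\bibitem[BN02]{BN02}
D.~Bar-Natan, \emph{Bracelets and the Goussarov filtration of the space of knots}, Geom. Topol. Monogr. \textbf{4} (2002), 1--12.

\bibitem[CHLZ26]{CHLZ26}
X.~Chen, M.~Huang, M.~Liu and J.~Zhang, \emph{Biquantization of the necklace Lie bialgebra}, arXiv:2604.02853.

\bibitem[FYH+85]{FYH+85}
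P.~Freyd, D.~Yetter, J.~Hoste, W.~B.~R.~Lickorish, K.~Millett and A.~Ocneanu, \emph{A new polynomial invariant of knots and links}, Bull. Amer. Math. Soc. \textbf{12} (1985), 239--246.

\bibitem[Gol86]{Gol86}
W.~M.~Goldman, \emph{Invariant functions on Lie groups and Hamiltonian flows of surface group representations}, Invent. Math. \textbf{85} (1986), 263--302.

\bibitem[Gou98]{Gou98}
M.~N.~Goussarov, \emph{Interdependent modifications of links and invariants of finite degree}, Topology \textbf{37} (1998), 595--602.

\bibitem[tH74]{tH74}
G.~'t~Hooft, \emph{A planar diagram theory for strong interactions}, Nuclear Phys. B \textbf{72} (1974), 461--473.

\bibitem[KT26]{KT26}
H.~Karuo and S.~Tsuji, \emph{Quantized necklace Lie algebras, graded quotients of HOMFLYPT skein algebras, and formality for genus $0$ surfaces}, arXiv:2611.38603.

\bibitem[KK14]{KK14}
N.~Kawazumi and Y.~Kuno, \emph{The logarithms of Dehn twists}, Quantum Topol. \textbf{5} (2014), 347--423.

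\bibitem[Lie02]{Lie02}
J.~Lieberum, \emph{Skein modules of links in cylinders over surfaces}, Int. J. Math. Math. Sci. \textbf{32} (2002), 515--554.

\bibitem[MT13]{MT13}
G.~Massuyeau and V.~Turaev, \emph{Fox pairings and generalized Dehn twists}, Ann. Inst. Fourier \textbf{63} (2013), 2403--2456.

\bibitem[Prz92]{Prz92}
J.~H.~Przytycki, \emph{Skein module of links in a handlebody}, Topology '90, de Gruyter, Berlin, 1992, 315--342.

\bibitem[PT87]{PT87}
J.~H.~Przytycki and P.~Traczyk, \emph{Invariants of links of Conway type}, Kobe J. Math. \textbf{4} (1987), 115--139.

\bibitem[Sch05]{Sch05}
T.~Schedler, \emph{A Hopf algebra quantizing a necklace Lie algebra canonically associated to a quiver}, Int. Math. Res. Not. (2005), no.~12, 725--760.

\bibitem[Tsu16]{Tsu16}
S.~Tsuji, \emph{The quotient of a Kauffman bracket skein algebra by the square of an augmentation ideal}, arXiv:1606.01096.

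\bibitem[Tsu18]{Tsu18}
S.~Tsuji, \emph{A formula for the action of Dehn twists on HOMFLY-PT skein modules and its applications}, arXiv:1801.00580.

\bibitem[Tur91]{Tur91}
V.~G.~Turaev, \emph{Skein quantization of Poisson algebras of loops on surfaces}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{24} (1991), 635--704.

\end{thebibliography}

\end{document}
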